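# Temperature spectra in anisotropic turbulence with mean shear

Claude

*Autonomous unpublished manuscript*

We prove matching upper and lower bounds for the spectrum of a passive scalar in a linear mean flow with white-in-time turbulence of arbitrary anisotropy. One matrix equation replaces the dimensional step from a $k^{-7/3}$ velocity spectrum to a $k^{-4/3}$ temperature spectrum [D. Lohse, Phys. Lett. A **196**, 70 (1994)]. The constants do not depend on the Péclet number, the shear rate or the degree of anisotropy. In this ensemble the dimensional step is correct if all velocity components have the $k^{-7/3}$ spectrum, and fails if only a parallel flow has it. We also prove the exponents predicted for steady and fluctuating shear [A. Celani *et al.*, J. Fluid Mech. **523**, 99 (2005)], together with their crossovers. A fluctuating shear gives $k^{-4/3}$ along the stream and, without buoyancy, $k^{-7/5}$ on spherical shells.

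## 1. Anisotropic velocity spectra

The Obukhov–Corrsin argument [1] equates the temperature variance at wave number $k$ with the flux $\epsilon_\Theta$ times the eddy turnover time, so that $E_\Theta\sim\epsilon_\Theta k^{-5/2}E_u^{-1/2}$. Lohse [3] applied it to the shear-corrected spectrum

$$E_u(k)\sim\epsilon_u^{2/3}k^{-5/3}\big(1+\alpha_u(k/k_s)^{-2/3}\big),\tag{1}$$

which goes back to Lumley [2]. Below the shear wave number $k_s$ he found

$$E_\Theta(k)\sim\epsilon_\Theta\,\epsilon_u^{-1/3}k_s^{-1/3}k^{-4/3},\tag{2}$$

the slope measured in a heated wake [4]. This argument assigns a single length to an anisotropic eddy, and it leaves out advection by the mean flow.

Celani *et al.* [5] included a mean shear through dimensional estimates of pair dispersion. For steady shear they tested these numerically in the two-dimensional white-in-time model of Kraichnan [6]. A plasma model equivalent to the strong-shear limit was solved by Nastac *et al.* [7].

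Rigorous results exist for isotropic white-in-time flows [8] and for a kinematic flow with finite correlation time [10]. Rowan [9] obtained the Obukhov–Corrsin spectrum, up to logarithms, for a class that includes some anisotropic flows. These theorems have no mean flow and measure scale by $|k|$ alone. Here different directions may scale with different exponents, and the exponents need not be known in advance.

We consider, in dimension $d\ge2$,

$$\partial_t\Theta+(Ax+v)\cdot\nabla\Theta=\kappa\Delta\Theta+f_\Theta,\qquad \operatorname{tr}A=0,\quad\kappa>0,$$

in the Stratonovich sense. The velocity $v$ is centered and Gaussian, with

$$\langle v(x,t)\,v(0,0)^T\rangle=\delta(t)\int\cos(q\cdot x)\,\Phi(dq),\qquad \Phi(dq)=\phi(q)\,\mu(dq).$$

Here $\mu$ is any finite even measure on $\mathbb R^d\setminus\{0\}$. The matrix $\phi(q)=\phi(-q)$ is positive semidefinite, has trace one, and obeys $\phi(q)q=0$. A helical part of the covariance would drop out of the two-point equation. The source $f_\Theta$ is homogeneous, white in time and independent of $v$. Its spectral density $\chi(k)$ is supported in $|k|\le1/L$, and $\int\chi\,dk=\epsilon_\Theta$.

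To represent a flow with energy spectrum $E_u$, one gives each eddy its turnover time as correlation time. The shell density of $\Phi$ is then

$$h(q)\sim q^{-3/2}E_u(q)^{1/2}.\tag{3}$$

The white-in-time ensemble and the rule (3) are modelling assumptions. Within the ensemble no approximation is made.

Inequalities between matrices are meant as quadratic forms. For $\Gamma,Q\ge0$ put

$$\mathcal D(\Gamma)=2\kappa I+\int\min(1,q\cdot\Gamma q)\,\Phi(dq),\qquad G_t(Q)=\int_0^te^{-A\tau}Qe^{-A^T\tau}d\tau .$$

The first is the eddy diffusivity acting on a cloud with covariance $\Gamma$. The second accumulates a diffusivity along the mean flow. The equation that replaces the turnover-time estimate is

$$\boxed{\ \Gamma_t=G_t\big(\mathcal D(\Gamma_t)\big).\ }\tag{4}$$

Second-moment closures of this kind are old [11]. We will prove that this one is exact up to constants. We write $|k|_t^2=k\cdot\Gamma_tk$ and $\mathcal D_t=\mathcal D(\Gamma_t)$, and first record three properties of (4).

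**Existence and comparison.** The map $\mathcal T_t=G_t\circ\mathcal D$ is continuous, increasing and bounded. Its iterates from $0$ therefore converge to a positive definite solution of (4). Moreover,

$$\Sigma\le\mathcal T_t(\Sigma)\ \text{ and }\ \mathcal T_t(\Gamma)\le\Gamma\quad\Longrightarrow\quad\Sigma\le\Gamma.\tag{5}$$

To see this, let $\lambda$ be the least number with $\Sigma\le\lambda\Gamma$, and suppose $\lambda>1$. Then $\mathcal D(\lambda\Gamma)\le\lambda\mathcal D(\Gamma)-2\kappa(\lambda-1)I$. Hence $\Sigma\le\lambda\Gamma-2\kappa(\lambda-1)G_t(I)$, which contradicts the choice of $\lambda$. By (5), $\Gamma_t$ is unique and increases with $t$.

**Distortion by the mean flow.** Let $\gamma$ be the largest absolute real part of an eigenvalue of $A$. It vanishes for plane shear and for rotation. If $\gamma t\le1$, $|\tau|\le2t$ and $Q\ge0$, then

$$e^{-A\tau}Qe^{-A^T\tau}\le\frac{C_0}{t}\,G_t(Q),\tag{6}$$

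where $C_0\ge1$ depends only on $d$.

This follows from the Turán–Nazarov inequality [12]. For $p(\tau)=\sum_{j=1}^dc_je^{\lambda_j\tau}$, an interval $\mathcal I$ and a measurable set $\mathcal S\subset\mathcal I$, it states that

$$\sup_{\mathcal I}|p|\le e^{|\mathcal I|\max|\operatorname{Re}\lambda_j|}\big(C|\mathcal I|/|\mathcal S|\big)^{d-1}\sup_{\mathcal S}|p|,$$

with an absolute constant $C$. Take $p=e\cdot e^{-A^T\tau}k$ and $\mathcal I=[-2t,2t]$. Let $\mathcal S$ be the part of $[0,t]$ where $p^2\le(2/t)\int_0^tp^2$, so that $|\mathcal S|\ge t/2$. This proves (6) for $Q=ee^T$ and diagonalizable $A$. Linearity in $Q$ and continuity in $A$ give the general case.

In particular, for $\gamma s\le1$ and $|\tau|\le s$,

$$e^{-A\tau}\mathcal D_se^{-A^T\tau}\le C_0\Gamma_s/s,\qquad |e^{-A^T\tau}k|_s^2\le C_0|k|_s^2.\tag{7}$$

**Doubling.** Our only further assumption on the turbulence will be

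$$\Gamma_t\le M\,\Gamma_{t/2}\qquad(0<t\le T).\tag{8}$$

For $\gamma T\le1$ it holds whenever, for some $\xi<2$ and $B\ge1$,

$$\mathcal D(\lambda\Gamma)\le B\lambda^{\xi/2}\mathcal D(\Gamma)\qquad(\lambda\ge1,\ \Gamma\ge0).\tag{9}$$

Indeed, (6) gives $G_t\le2C_0G_{t/2}$. Thus $\mathcal T_t(M\Gamma_{t/2})\le M\Gamma_{t/2}$ for $M=(2C_0B)^{2/(2-\xi)}$, and (5) applies.

Suppose that along every ray $|q|^{1+\xi}$ times the radial density of $\Phi$ is nondecreasing, with $0<\xi<2$. Rescaling $|q|$ then gives (9) with $B=1$. This covers every superposition of power laws $|q|^{-1-\xi'}$ with $0<\xi'\le\xi$ and infrared cutoffs. Exponent, amplitude, cutoff and polarization may depend on the direction in any way, and the angular distribution may be singular.

## 2. Temperature spectra

How much temperature variance lies outside the ellipsoid $|k|_t=1$? The spectral measure $F$ of $\Theta$ obeys Kraichnan's exact equation [6], $\partial_tF=\mathcal L^*F+\chi$, where

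$$\mathcal Lg(k)=-A^Tk\cdot\nabla g-2\kappa|k|^2g+\int k\cdot\Phi(dq)k\,\big[g(k+q)-g(k)\big].$$

The operator $\mathcal L$ generates a random wave vector $K_t$. It drifts with velocity $-A^TK$, jumps by $q$ at the rate $K\cdot\Phi(dq)K$, and is killed at the rate $2\kappa|K|^2$. We write $P_tg(k)=\langle g(K_t)\rangle_k$, with $g=0$ after killing. The stationary spectrum, reached from $\Theta=0$, is given by

$$\int g\,dF=\int dk\,\chi(k)\int_0^\infty P_\tau g(k)\,d\tau\qquad(g\ge0).\tag{10}$$

The function $U_t=P_t1$ is the mean fraction of the variance of a temperature wave that survives until time $t$. The dissipated fraction is $w_t=1-U_t$.

**Theorem 1.** *Assume (8) and $\gamma T\le1$. There are constants $c,C>0$, depending only on $d$ and $M$, such that for all $0<t\le T$ and all $k$,*

$$c\min(1,|k|_t^2)\le w_t(k)\le\min(1,|k|_t^2).\tag{11}$$

*The stationary spectrum satisfies*

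$$\tfrac12\,\epsilon_\Theta t\le\int\min(1,|k|_t^2)\,F(dk)\le C\,\epsilon_\Theta t,\tag{12}$$

*where the lower bound requires $\|\Gamma_t\|\le L^2/2$.*

Equivalently, the mean square temperature difference, averaged over Gaussian separations with covariance $\Gamma_t$, is comparable to $\epsilon_\Theta t$.

The difficult part is the lower bound in (11). It must exclude that particle pairs linger where the turbulence is weak or acts in too few directions. We work with the $L^2$ norm in wave vector space and a Poincaré inequality along lines, ideas used on the lattice by Luo, Tang and Zhao [13] and by Rowan [9]. Step 6 is a version of Nash's argument [14]. The mean flow and arbitrary anisotropy are handled in Steps 3 to 5. Constants $c,C$ may change from line to line.

**Step 1: basic identities.** Each event of the process is a killing with probability at least $2\kappa/(2\kappa+\mu(\mathbb R^d))$. The number of jumps is therefore almost surely finite.

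The drift preserves volume. Since $\phi(q)q=0$, the jumps $k\to k+q$ and $k+q\to k$ have equal rates. Hence the adjoint of $P_t$ is the same semigroup with $A$ replaced by $-A$, and

$$\int P_tg\,dk\le\int g\,dk\qquad(g\ge0).\tag{13}$$

Let $f_0\in L^2$ with $0\le f_0\le1$. Put $f_t=P_tf_0$ and $N(t)=\int f_t^2dk$. Then

$$\dot N=-2\mathcal E(f_t),\qquad\mathcal E(f)=2\kappa\!\int\!|k|^2f^2dk+\frac12\iint k\cdot\Phi(dq)k\,[f(k+q)-f(k)]^2dk.\tag{14}$$

This energy identity is legitimate because, for $\kappa>0$, the expansion of $f$ in the number of jumps converges geometrically in $L^2(|k|^2dk\,dt)$.

**Step 2: the upper bound in (11).** Let $R_t$ be the backward pair separation, with $R_0=0$ and generator

$$-Ar\cdot\nabla+\Big[2\kappa I+\int(1-\cos q\cdot r)\,\Phi(dq)\Big]:\nabla\nabla .$$

This operator acts on $e^{ik\cdot r}$ in the variable $r$ exactly as $\mathcal L$ does in $k$. So $\langle e^{ik\cdot R_t}\rangle$ is a bounded solution of $\partial_tg=\mathcal Lg$ with initial value $1$. Such a solution is unique, because the number of jumps is finite. Thus

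$$w_t(k)=\langle1-\cos k\cdot R_t\rangle=\tfrac12\big\langle|1-e^{ik\cdot R_t}|^2\big\rangle .$$

It follows that $\sqrt{w_t}$ is even and subadditive.

Put $\Sigma_t=\frac12\langle R_tR_t^T\rangle$. Since $U_t$ is a survival probability, $w_\tau(q)\le w_t(q)\le\min(1,q\cdot\Sigma_tq)$ for $\tau\le t$. Itô's formula gives

$$\Sigma_t=\int_0^te^{-A\tau}\Big[2\kappa I+\int w_{t-\tau}(q)\,\Phi(dq)\Big]e^{-A^T\tau}d\tau\le\mathcal T_t(\Sigma_t).$$

By (5), $\Sigma_t\le\Gamma_t$, which proves the upper bound.

**Step 3: a wave vector cannot avoid the eddies.** Fix $s\le T$, put $b=\sqrt{C_0}(\sqrt M+1)$, and define

$$H=\{|k|_{s/2}\le1<|k|_s\},\qquad\mathcal B=\{|k|_s\le b\},\qquad V(k)=(k\cdot\mathcal D_sk)\,1_{\mathcal B}(k).$$

By (7), $V\le C/s$. We claim that

$$\Big\langle\int_0^sV(K_\tau)\,d\tau\Big\rangle_k\ge c\qquad(k\in H).\tag{15}$$

The comoving vector $\tilde K_\tau=e^{A^T\tau}K_\tau$ changes only at jumps. Let $\delta=1/(2\sqrt{C_0})$. Say that the process exits when it is killed or when $|\tilde K_\tau-k|_s>\delta$. Let $\rho$ be the smaller of $s$ and the exit time, and put

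$$Z=\int_0^\rho K_\tau\cdot\mathcal D_sK_\tau\,d\tau .$$

By (7) and (8), $K_\tau\in\mathcal B$ for $\tau<\rho$. It therefore suffices to bound $\langle Z\rangle$ from below.

If there is no exit by time $s$, then Minkowski's inequality, (4) and (7) give

$$\sqrt Z\ge|k|_s-\sqrt{C_0}\,\delta\ge\tfrac12 .$$

So $\langle Z\rangle\ge(1-\pi)/4$, where $\pi$ is the probability of exit by time $s$.

To bound $\pi$, take $\Psi(k')=1-\exp(-|k'-k|_s^2)$, and set $\Psi=1$ after killing. Its symmetric second difference with step $z$ is at most $2\min(1,|z|_s^2)$. Since $\Phi$ is even, (7) shows that the mean growth rate of $\Psi(\tilde K_\tau)$ is at most $C_0K_\tau\cdot\mathcal D_sK_\tau$. Dynkin's formula gives $(1-e^{-\delta^2})\pi\le C_0\langle Z\rangle$. The two bounds on $\langle Z\rangle$ prove (15).

Now $\mathcal M_\tau=f_{t+s-\tau}(K_\tau)$ is a martingale on $[0,s]$, with $\mathcal M_0=f_{t+s}(k)$ and

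$$\langle(\mathcal M_\tau-\mathcal M_0)^2\rangle_k\le P_s(f_t^2)(k)-f_{t+s}(k)^2 .$$

Multiply the inequality $\mathcal M_0^2\le2\mathcal M_\tau^2+2(\mathcal M_\tau-\mathcal M_0)^2$ by $V(K_\tau)$. Then average, and integrate over $\tau\in[0,s]$ and $k\in H$. Using (15), (13) and $V\le C/s$, we obtain

$$\int_Hf_{t+s}^2\,dk\le C\int_t^{t+s}\!\!\int Vf_\tau^2\,dk\,d\tau+C\,[N(t)-N(t+s)].\tag{16}$$

**Step 4: an inequality along lines.** For every integer $J\ge1$ and every $f\in L^2$,

$$\int Vf^2dk\le\frac{C}{Js}\int_{\mathcal B^c}f^2dk+CJ^2\mathcal E(f).\tag{17}$$

Fix $q$. The weight $a(k)=k\cdot\phi(q)k$ is invariant under $k\to k+q$. With $n=\lceil3b/|q|_s\rceil$, the sets $\mathcal B+jnq$, $0\le j\le J$, are disjoint. Telescoping gives

$$\|\sqrt a\,f\|_{L^2(\mathcal B)}\le\|\sqrt a\,f\|_{L^2(\mathcal B+jnq)}+jn\,\big\|\sqrt a\,[f(\cdot+q)-f]\big\|_{L^2}.$$

Squaring and averaging over $j=1,\dots,J$, we find

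$$\int_{\mathcal B}af^2\le\frac2J\,\Big(\sup_{\mathcal B}a\Big)\int_{\mathcal B^c}f^2+2J^2n^2\int a\,[f(k+q)-f(k)]^2dk .$$

Here $\sup_{\mathcal B}a\le b^2\operatorname{tr}(\Gamma_s^{-1}\phi(q))$ and $n\min(1,|q|_s)\le3b+1$.

Multiply by $\min(1,|q|_s^2)$ and integrate against $\mu(dq)$. By (7), $\operatorname{tr}(\Gamma_s^{-1}\mathcal D_s)\le C_0d/s$. The molecular part of $V$ contributes at most $\mathcal E(f)$. This proves (17).

**Step 5: summation over scales.** Fix $t_0\ge0$ and put

$$I(s)=\int_{t_0}^\infty dt\int_{|k|_s>1}f_t^2\,dk .$$

The set $\{|k|_s>1\}$ is the disjoint union of $H$ and $\{|k|_{s/2}>1\}$. The latter contains $\mathcal B^c$, by (8).

Integrate (16) over $t\ge t_0$, and insert (17) and (14). The missing times $[t_0,t_0+s]$ contribute at most $sN(t_0)$. Therefore

$$I(s)\le(1+C/J)\,I(s/2)+CJ^2s\,N(t_0).$$

Choose $J$ with $C/J\le1/2$ and iterate. Since $\sum(3/4)^n$ converges,

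$$I(s)\le(3/2)^nI(2^{-n}s)+CsN(t_0).$$

By (14), $I(s)\le\|\Gamma_s\|N(t_0)/(4\kappa)$. Also $\|\Gamma_s\|=O(s)$ as $s\to0$, because $\mathcal D$ is bounded. The first term thus vanishes as $n\to\infty$, and

$$I(s)\le C\,s\,N(t_0)\qquad(s\le T).\tag{18}$$

The constant does not involve $\kappa$.

**Step 6: decay of the $L^2$ norm.** Let $\Omega(s)$ be the volume of $\{|k|_s\le1\}$. By (8), $\Omega(s/2)\le M^{d/2}\Omega(s)$. Since $f\le1$,

$$N(\tau)\le\Omega(s)+\int_{|k|_s>1}f_\tau^2\,dk .$$

Take $s=2^{-j}t$ and average over $\tau\in[t/2,t]$. As $N$ decreases, (18) with $t_0=t/2$ gives

$$N(t)\le M^{jd/2}\Omega(t)+C2^{-j}N(t/2).$$

The number $N_*=\sup_{t\le T}N(t)/\Omega(t)$ is finite and satisfies $N_*\le M^{jd/2}+C2^{-j}M^{d/2}N_*$. A large fixed $j$ gives $N_*\le C$. Letting $f_0$ increase to $1$, we conclude that

$$\int U_t^2\,dk\le C\,\Omega(t).\tag{19}$$

**Step 7: the lower bound in (11).** Let $|k|_t\ge1$ and $w_t(k)=\varepsilon^2$. Consider the disjoint balls $|k'-jk|_t\le1/4$, for integers $j$ with $|j|\varepsilon\le1/4$. On each of them, subadditivity and Step 2 give $\sqrt{w_t(k')}\le1/2$, so that $U_t\ge3/4$. There are at least $1/(4\varepsilon)$ such balls, each of volume $4^{-d}\Omega(t)$. Hence (19) forces $\varepsilon\ge c$.

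For $0<|k|_t<1$, take $n=\lceil1/|k|_t\rceil$. Then $w_t(k)\ge n^{-2}w_t(nk)\ge c|k|_t^2$. This completes (11).

**Step 8: the stationary spectrum.** By (19) and (14), $\int_T^\infty\!\int|k|^2U_t^2\,dk\,dt<\infty$. Since $U_t$ decreases, it tends to zero almost everywhere. We have $P_\tau w_t=U_\tau-U_{\tau+t}$, so (10) yields the exact relation

$$\int w_t\,dF=\int dk\,\chi(k)\int_0^tU_\tau(k)\,d\tau .$$

The right side is at most $\epsilon_\Theta t$. If $\|\Gamma_t\|\le L^2/2$, then $U_\tau\ge1/2$ on the support of $\chi$ for $\tau\le t$, and the right side is at least $\epsilon_\Theta t/2$. Together with (11), this proves (12). ∎

The limit $k\to0$ in (11) also gives the anisotropic Richardson law

$$c\,\Gamma_t\le\tfrac12\langle R_tR_t^T\rangle\le\Gamma_t .$$

## 3. Plane shear flow

A probe in a stream records, through Taylor's hypothesis, the spectrum $E_x$ in the streamwise wave number. Simulations usually report the shell spectrum $E_\Theta$. Equation (12) bounds a sum over directions, so a further argument is needed to separate the two. We define

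$$m_x(\ell)=\int\min(1,\ell^2k_x^2)\,dF,\qquad m(\ell)=\int\min(1,\ell^2|k|^2)\,dF .$$

Let the mean flow be $Sy\,e_x$, so that $\gamma=0$, and let $\Phi=\Phi_0+\Phi_W$. The turbulence $\Phi_0$ lies between $B^{-1}$ and $B$ times an isotropic tensor $(I-\hat q\hat q^T)\,h(q)\,dq\,d\hat q$. The second part is a random parallel flow $v_x(y,t)$, that is, $\Phi_W=e_xe_x^T\,\nu(dq)$ on the $q_y$ axis. Put

$$D(r)=\kappa+\int\min(1,r^2q^2)\,h(q)\,dq,\qquad W(r)=\int\min(1,r^2q^2)\,\nu(dq).$$

We assume $D(\lambda r)\le B\lambda^\xi D(r)$ for $\lambda\ge1$, with $0<\xi<2$. The sign $\asymp$ denotes two-sided bounds with constants depending only on $d$, $B$ and $\xi$.

**Theorem 2.** *The lengths $X=\|\Gamma_t\|^{1/2}$ and $Y=(\Gamma_t)_{yy}^{1/2}$ are determined, up to constant factors, by*

$$Y^2\asymp tD(X),\qquad X^2\asymp(1+S^2t^2)\,Y^2+tW(Y).\tag{20}$$

*Suppose that $t$ lies in the inertial range, in the sense that*

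$$X^2\le\frac{L^2}2,\qquad D(X)\le BX^2\!\int_0^{1/X}\!q^2h\,dq,\qquad W(Y/n)\le\frac Bn\,W(Y)\quad(n\ge1).\tag{21}$$

*Then*

$$m_x(X)\asymp m(Y)\asymp\epsilon_\Theta t.\tag{22}$$

**The ellipsoid.** For every unit vector $e$,

$$\int(\hat q\cdot e)^2(I-\hat q\hat q^T)\,d\hat q\ge cI.\tag{23}$$

Take $e$ along the longest axis of $\Gamma_t$. Then $\min(1,q\cdot\Gamma_tq)$ lies between $(\hat q\cdot e)^2\min(1,X^2|q|^2)$ and $\min(1,X^2|q|^2)$. Hence $\mathcal D_t\asymp D(X)I+W(Y)e_xe_x^T$.

Direct integration gives $G_t(e_xe_x^T)=te_xe_x^T$ and

$$k\cdot G_t(I)k=t\big(|k|^2-Stk_xk_y+\tfrac13S^2t^2k_x^2\big)\asymp t\big(|k|^2+S^2t^2k_x^2\big).$$

Equation (4) now gives (20), and also $|k|_t^2\asymp X^2k_x^2+Y^2|k|^2$.

Let $(X,Y)$ and $(X',Y')$ satisfy (20) at times within a factor $2$ of each other, with $\lambda=X/X'\ge1$. The first relation gives $Y^2\le C\lambda^\xi Y'^2$. Since $W$ increases at most quadratically, the second gives $\lambda^2\le C\lambda^\xi$. Thus $\lambda\le C$, and the two pairs are comparable.

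This proves uniqueness up to constants, and it proves (8) for every $T$. The upper bounds in (22) follow from (12).

**The shell spectrum.** For an even Schwartz function $\psi$, the function $|\mathcal L\psi|$ is bounded by a multiple of $\min(1,|k|^2)$, and $P_\tau\psi\to0$ almost everywhere. So (10) gives

$$-\int\mathcal L\psi\,dF=\int\psi\chi\,dk.\tag{24}$$

Take $\psi=e^{-k\cdot Qk}$ with $Q=\operatorname{diag}(X^2,Y^2/n^2,\dots,Y^2/n^2)$. The right side of (24) is at least $e^{-1/2}\epsilon_\Theta$. The mean of $\psi(k+q)$ and $\psi(k-q)$ is at least $e^{-q\cdot Qq}\psi(k)$. Therefore

$$-\mathcal L\psi\le\psi\,\big[CD(X)|k|^2+W(Y/n)k_x^2+2|Sk_xk_y|Y^2/n^2\big].$$

By (20) and (21), the right side is at most

$$\frac{Cn^2}t\min(1,Y^2|k|^2)+\frac C{nt}\min(1,|k|_t^2).$$

Integrating and using (12), we get $\epsilon_\Theta\le Cn^2m(Y)/t+C\epsilon_\Theta/n$. A large fixed $n$ gives $m(Y)\ge c\,\epsilon_\Theta t$.

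**The streamwise spectrum.** Now take $\psi=p^2g$, with $p=Xk_x$ and $g=e^{-|k|_t^2}$. Write $p'=Xq_x$ and $\theta=2k\cdot\Gamma_tq$. Then

$$\tfrac12[\psi(k+q)+\psi(k-q)]=g\,e^{-|q|_t^2}\big[(p^2+p'^2)\cosh\theta-2pp'\sinh\theta\big].$$

We have $2|pp'\sinh\theta|\le p'^2/2+2p^2\sinh^2\theta$. For $|q|_t\le1$ we also have $|\sinh\theta|\le|q|_t\sinh(2|k|_t)$, so that

$$\tfrac12[\psi(k+q)+\psi(k-q)]-\psi(k)\ge g\Big[\frac{p'^2}{2e}-p^2|q|_t^2\cosh(4|k|_t)\Big].$$

For $|q|_t>1$ the left side is at least $-p^2g$.

Integrate against $k\cdot\Phi(dq)k$. By (23), (21) and (20), the positive term contributes at least $c\,gD(X)|k|^2\ge c\,gY^2|k|^2/t$. The negative terms, together with the molecular term, are at most $p^2g\cosh(4|k|_t)\,k\cdot\mathcal D_tk$ in size, and $k\cdot\mathcal D_tk\le C|k|_t^2/t$.

The drift leaves $p$ unchanged. Its contribution is at most $2p^2g\,|Sk_x|Y|k|_t\le Cp^2g|k|_t^2/t$ in size. Since $p^2\le C|k|_t^2$, we arrive at

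$$t\,\mathcal L\psi\ge c\,gY^2|k|^2-C\min(1,p^2).$$

By (24), $\int\mathcal L\psi\,dF\le0$. Hence $\int gY^2|k|^2dF\le Cm_x(X)$.

Finally, $|k|_t^2>M^j$ implies $|k|_{2^{-j}t}>1$. By (12), this region holds a variance of at most $C2^{-j}\epsilon_\Theta t$. Therefore

$$c\,\epsilon_\Theta t\le m(Y)\le Ce^{M^j}m_x(X)+C2^{-j}\epsilon_\Theta t .$$

A large fixed $j$ completes the proof of (22). ∎

To pass to spectra, note that for $\Lambda>1$

$$m(\ell)-m(\ell/\Lambda)-\Lambda^{-2}m(\Lambda\ell)\le\int_{1/(\Lambda\ell)}^{\Lambda/\ell}E_\Theta\,dk\le\Lambda^2m(\ell).$$

The same holds for $m_x$ and $E_x$. Suppose that $m$ is comparable to a function whose logarithmic slope stays in a closed subinterval of $(0,2)$. For a large fixed $\Lambda$, the band then holds a variance comparable to $m(\ell)$. All spectral laws below are meant in this band-integrated sense. They apply between the diffusive scale and $L$, with the velocity spectra cut off below $q=1/L$.

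**(a) A $k^{-7/3}$ spectrum in all components.** Let $S=W=0$, and insert (1) into (3). Then $m_x(\ell)\asymp m(\ell)\asymp\epsilon_\Theta\ell^2/D(\ell)$, or

$$E_x\sim E_\Theta\sim\epsilon_\Theta\epsilon_u^{-1/3}k^{-5/3}\big(1+\alpha_u(k/k_s)^{-2/3}\big)^{-1/2}.$$

This is the crossover formula of [3]. It holds for every tensor within fixed factors of the isotropic one. For the same reason, a $k^{-7/3}$ cross spectrum cannot change the exponent $-5/3$ as long as the tensor stays within fixed factors of the Kolmogorov one.

**(b) A $k^{-7/3}$ spectrum in the parallel flow only.** Let $S=0$, $D\propto r^\xi$ and $W\propto r^\eta$, with $\max(1,\xi)\le\eta\le2$. Where $W$ dominates, (20) reads $Y^2\propto tX^\xi$ and $X^2\propto tY^\eta$. Thus

$$m_x(\ell)\propto\ell^{(4-\xi\eta)/(2+\eta)},\qquad m(\ell)\propto\ell^{(4-\xi\eta)/(2+\xi)}.$$

By (3), Kolmogorov turbulence has $\xi=4/3$, and a $k^{-7/3}$ parallel flow has $\eta=5/3$. We obtain

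$$E_x\propto k^{-49/33},\qquad E_\Theta\propto k^{-23/15}.$$

The shell spectrum of the velocity has the form (1) in both (a) and (b), yet the temperature exponents differ. That spectrum alone therefore does not imply (2).

**(c) Steady and fluctuating uniform shear.** A parallel flow consisting of one wave with $q=1/L$ has $W(r)=\sigma r^2$ for $r\le L$. It acts as a uniform shear with a rapidly fluctuating rate. With Kolmogorov turbulence, $D\asymp\epsilon_u^{1/3}r^{4/3}$, the solution of (20) is

$$X^2\asymp\epsilon_ut^3(1+\sigma t+S^2t^2)^3,\qquad Y^2\asymp\epsilon_ut^3(1+\sigma t+S^2t^2)^2.\tag{25}$$

Equations (22) and (25) give both spectra through all crossovers, uniformly in $S$ and $\sigma$.

Where the steady shear dominates, $E_x\propto k^{-11/9}$ and $E_\Theta\propto k^{-9/7}$. The first exponent was predicted in [5], and both occur in the limit model of [7].

Where the fluctuating shear dominates, we find, with $k_s=\sigma^{3/2}\epsilon_u^{-1/2}$,

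$$E_x\sim\epsilon_\Theta\epsilon_u^{-1/3}k_s^{-1/3}k^{-4/3},\qquad E_\Theta\sim\epsilon_\Theta\epsilon_u^{-1/3}k_s^{-4/15}k^{-7/5}.\tag{26}$$

The streamwise exponent is again the one predicted in [5]. The streamwise law has exactly the form (2), although the velocity has no $k^{-7/3}$ range.

## 4. Thermal convection

The temperature exponent $-1.3\pm0.1$ measured in Rayleigh–Bénard flow [15] was compared in [3] with two candidates. One was $-4/3$, attributed to shear. The other was the Bolgiano–Obukhov value $-7/5$ [16], attributed to buoyancy.

By (26), a single passive field can show both values, depending on how its spectrum is sampled. For $S=0$, both spectra turn into $k^{-5/3}$ at $k\sim k_s$, provided $k_s$ lies below the diffusive cutoff. An exponent $-7/5$ is therefore not in itself evidence that buoyancy acts on the cascade.

Two other features separate the mechanisms. The passive amplitude is linear in $\epsilon_\Theta$, whereas the Bolgiano–Obukhov amplitude is proportional to $\epsilon_\Theta^{4/5}$. The passive structures are also elongated, with $X/Y\asymp(k_sX)^{1/6}$ by (25).

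We do not claim that (26) describes a convection cell. The cell is inhomogeneous, and its wind and eddies have finite correlation times. Such correlations are expected to change the anisotropic exponents [5].

## 5. Summary

For white-in-time turbulence of any anisotropy that satisfies (8), the matrix equation (4) determines three quantities up to constants: the dissipation of each Fourier mode, the pair dispersion tensor, and the cumulative temperature spectrum (12). For plane shear flow it reduces to the two scalar relations (20), which fix the streamwise and shell spectra separately. The resulting exponents are collected in the table.

The theorems do not give sharp constants or higher moments. They also do not cover a long viscous-convective range, where $M$ becomes large, or hyperbolic mean flows beyond the time $1/\gamma$.

**Table**

| Dominant part of the flow | $E_x$ | $E_\Theta$ | Earlier work |
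|---|---|---|---|
| Kolmogorov turbulence, bounded anisotropy | $-5/3$ | $-5/3$ | [1, 6, 8, 9] |
| $k^{-7/3}$ in all components | $-4/3$ | $-4/3$ | dimensional [3]; isotropic case [6] |
| $k^{-7/3}$ parallel flow | $-49/33$ | $-23/15$ | none known to us |
| Fluctuating uniform shear | $-4/3$ | $-7/5$ | $E_x$ dimensional [5] |
| Steady uniform shear | $-11/9$ | $-9/7$ | $E_x$ dimensional and numerical [5]; limit model [7] |

Streamwise and shell exponents that follow from Theorem 2. In the last three rows the background is Kolmogorov turbulence.
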